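\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{answer}{Answer}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\TAP}{\mathrm{TAP}}
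\newcommand{\feq}{f_{\mathrm{eq}}}
\newcommand{\m}{\mathbf m}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\Fmax}{F^{\max}_N}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1 (#2).}\ }

\title[A reverse Guerra bound for the TAP maximum]
{A reverse Guerra bound and large deviations\\
for the generalized TAP free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boursier's large-deviation theorem for the maximum
of the generalized TAP free energy of the Ising mixed $p$-spin model, and for
the existence of TAP states above the equilibrium level. The upper and lower
bounds come from the same Gaussian comparison. Once a reference point is
fixed, a fractional moment can be bounded below by negative moments of
partition functions at prescribed overlaps with that point, and for these
Guerra's interpolation has the opposite sign. The proof uses no Kac--Rice
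formula and no random matrix theory. It does not rely on the Parisi formula,
on its fractional-moment version, or on the TAP representation of the free
energy. The strict Plefka condition is not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=====================================================================
\section{Introduction}
%=====================================================================

\subsection{Setting}

The TAP approach describes a spin glass through a random function of its
magnetization. We are interested in the probability that this function has a
critical point at an unusually high level.

Let $H_N$ be the centered Gaussian field on $[-1,1]^N$ with
\[
\E H_N(\m)H_N(\m')=N\xi\bigl(R(\m,\m')\bigr),
\qquad R(\m,\m'):=\frac1N\langle\m,\m'\rangle ,
\]
and write $q_\m:=R(\m,\m)$.

\begin{assumption}\label{ass}
The series $\xi(x)=\sum_{p\ge2}c_px^p$ is nonzero, has nonnegative
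coefficients and radius of convergence larger than $1$, and is convex on
$[-1,1]$.
\end{assumption}

In particular $H_N$ has a smooth version. Let $\cP$ be the compact space of
probability measures on $[0,1]$, and write $\zeta(s):=\zeta([0,s])$ for
$\zeta\in\cP$. The Parisi PDE and the Parisi functional are
\begin{gather}
\partial_s\Phi_\zeta+\frac{\xi''(s)}2
\bigl[\partial_{xx}\Phi_\zeta+\zeta(s)(\partial_x\Phi_\zeta)^2\bigr]=0,
\qquad \Phi_\zeta(1,x)=\log\cosh x,\label{eq:pde}\\
P_\zeta:=\Phi_\zeta(0,0)-\frac12\int_0^1s\xi''(s)\zeta(s)\dd s,
\qquad \feq:=\inf_{\zeta\in\cP}P_\zeta.\notag
\end{gather}
Put $\Phi^*_\zeta(s,y):=\inf_x\{\Phi_\zeta(s,x)-xy\}$. Following Chen,
Panchenko, and Subag~\cite{CPS}, define
\[
F_\zeta(\m):=H_N(\m)+\sum_{i=1}^N\Phi_\zeta^*(q_\m,m_i)
-\frac N2\int_{q_\m}^1s\xi''(s)\zeta(s)\dd s,
\qquad
F_\TAP:=\inf_{\zeta\in\cP}F_\zeta .
\]
The function $F_\zeta$ is denoted by $F_{\TAP,\zeta}$ in~\cite{Bou}. Only the
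values $\zeta(s)$ with $s\ge q_\m$ enter $F_\zeta(\m)$, so the infimum may
equally be taken over measures on $[q_\m,1]$.

\subsection{Two questions}

Guerra's interpolation~\cite{Gue} bounds the TAP maximum from above. The
difficulty is the matching lower bound.

\begin{question}
Can the same interpolation give the lower bound?
\end{question}

\begin{answer}
Yes, after size-biasing. If $Z=\sum_\m e^{H_N(\m)}$ and $0<\theta<1$, then
$Z^\theta=\sum_\m e^{H_N(\m)}Z^{\theta-1}$. The map $z\mapsto z^\theta$ is
concave while $z\mapsto z^{\theta-1}$ is convex. Thus, within a single term of
the sum, the interpolation errors change sign, except for those that involve
$\m$ itself. These vanish if every point at overlap $r$ with $\m$ is placed on
a branch of the tree that leaves the branch of $\m$ at height $r$.
\end{answer}

\begin{question}
Where does the order parameter come from?
\end{question}

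\begin{answer}
Split $Z=\sum_rZ_r$ according to the overlap with $\m$. Up to a polynomial
factor, $Z^{\theta-1}$ is the minimum of $\prod_rZ_r^{-\lambda_r}$ over weights
$\lambda_r\ge0$ of total mass $1-\theta$. These products are log-concave in
the disorder, which allows us to take the minimum outside the expectation.
The order parameter is $\theta\delta_0+\sum_r\lambda_r\delta_r$.
\end{answer}

\subsection{Main result}

Write $\Fmax:=\max_{[-1,1]^N}F_\TAP$. Let $\cE_{N,\ve}(f)$ be the event that
some $\zeta\in\cP$ and $\m\in(-1,1)^N$ satisfy
\[
\nabla F_\zeta(\m)=0,\qquad
|N^{-1}F_\TAP(\m)-f|\le\ve,\qquad
|N^{-1}F_\zeta(\m)-f|\le\ve .
\]
For $\theta\in[0,1]$, set
\begin{equation}\label{eq:Lambda}
\Lambda(\theta):=\theta\min_{\zeta(\{0\})\ge\theta}P_\zeta
=\theta\min_{\nu\in\cP}P_{\theta\delta_0+(1-\theta)\nu}.
\end{equation}
Since $\zeta\mapsto P_\zeta$ is continuous, the last minimum is continuous in
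$\theta\in[0,1]$. Hence $\Lambda$ agrees on $[0,1]$ with the function
$\bar\Lambda$ of~\cite{Bou}, and $\Lambda'_+(0)=\feq$. We shall see that
$\Lambda$ is convex. Set
\[
f_1:=\Lambda'_-(1),\qquad
\Sigma(f):=\min_{\theta\in[0,1]}\bigl[\Lambda(\theta)-\theta f\bigr].
\]

\begin{theorem}\label{thm}
Under Assumption~\ref{ass}, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:moment}
\lim_{N\to\infty}\frac1N\log\E e^{\theta\Fmax}=\Lambda(\theta).
\end{equation}
For every $f\in(\feq,f_1)$,
\begin{equation}\label{eq:exist}
\begin{aligned}
\lim_{\ve\downarrow0}\liminf_{N\to\infty}\frac1N\log\Pb\bigl(\cE_{N,\ve}(f)\bigr)
&=\lim_{\ve\downarrow0}\limsup_{N\to\infty}\frac1N\log\Pb\bigl(\cE_{N,\ve}(f)\bigr)\\
&=\Sigma(f)=\inf_{\theta\in(0,1)}\bigl[\Lambda(\theta)-\theta f\bigr].
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1]{Bou}, which gives \eqref{eq:exist} at regular
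levels satisfying a strict Plefka condition, and \eqref{eq:moment} at the dual
values of $\theta$.
\end{remark}

\begin{remark}
The only spin-glass results that we quote are the basic properties (P1) and
(P2) of the Parisi PDE in Appendix~\ref{app}. The other inputs are textbook
tools, chiefly Gaussian interpolation, Dudley's bound, and concentration for
strongly log-concave measures.
\end{remark}

\subsection{Some literature}

Boursier~\cite{Bou} proves the upper bound by comparison with a Ruelle
cascade and Fenchel's inequality. Section~\ref{sec:upper} is that argument,
run at one self-overlap at a time. The lower bound in~\cite{Bou} follows
Huang and Sellke~\cite{HS}. It counts critical points by the Kac--Rice
formula and shows that they are isolated, which requires determinant
asymptotics, a conditional Guerra bound, and a locally uniform spectral gap
for the Hessian.

Pei~\cite{Pei} removed the regularity and Plefka hypotheses for convex
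mixtures with $\sum_p2^pc_p<\infty$. That proof compares $\Fmax$ with the
logarithm of the partition function, using the band theorem of~\cite{CPS} and
Ramsey's theorem. It then needs the limit of the fractional moments of the
partition function, whose lower half is taken from Talagrand~\cite{Tal} for
even $\xi$ and from a Kac--Rice construction otherwise. See
also~\cite[Theorem~2.1]{CGKLM} for that limit. Our deduction of
\eqref{eq:exist} from \eqref{eq:moment} follows the route of~\cite{Pei}: a
maximizer is a critical point, and $\Lambda$ is differentiable. We add a
bounded penalty, which makes the minimizing order parameter unique.

The new ingredient here is Proposition~\ref{prop:reverse}, which replaces the
Kac--Rice analysis, the band theorem and the fractional-moment formula. The
closest earlier argument that we know is due to Aronow and Lopatto~\cite{AL}.
For the SK model, they also fix one configuration by symmetry and exploit the
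log-concavity of the resulting law of the disorder, together with optimality
of an order parameter at finite $N$. They use this to show that the error in
Guerra's interpolation is small. In our argument only the sign of the error
matters. Slicing by the overlap with a reference point goes back to Franz and
Parisi~\cite{FP}, and El Alaoui and Krzakala~\cite{EK} combined it with
interpolation in the spiked Wigner model. Finally, we bound Parisi functionals
from below by testing them against a martingale. This comes from the control
representation of Auffinger and Chen~\cite{AC2}, in the un-inverted form of
Mourrat~\cite{Mou} and of Chen, Guionnet, Ko, Lacroix-A-Chez-Toine, and
Mourrat~\cite{CGKLM}.

\subsection{Organization of the paper}

Section~\ref{sec:upper} sets up the Gaussian comparison and derives the upper
bound in \eqref{eq:moment}. Section~\ref{sec:lower} reverses the comparison,
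applies it to the permutations of a single magnetization, and concludes the
proof of Theorem~\ref{thm}. Appendix~\ref{app} contains what we need about the
Parisi PDE.

\subsection{Notation}

\begin{itemize}
\item $B$ is a continuous centered Gaussian process on $[0,1]$ with
independent increments and $\E B_s^2=\xi'(s)$, and $\bB$ is a vector of $N$
independent copies of $B$. The filtration of $B$, or of $\bB$, is $(\cF_s)$.
\item $Y$ is a process of the same kind, independent of $\bB$, with
$\E Y_s^2=N(s\xi'(s)-\xi(s))=N\int_0^st\xi''(t)\dd t$. We set $\Xi:=(\bB,Y)$.
\item Step functions are nondecreasing and right-continuous, and take finitely
many values.
\item Unless stated otherwise, $C$ depends only on $\xi$.
\end{itemize}

%=====================================================================
\section{Large deviations upper bound}\label{sec:upper}
%=====================================================================

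\subsection{Cascades and Gaussian comparison}

We recall the cascade form of Guerra's interpolation
\cite{Gue,ASS,Pan}, with unnormalized weights. Fix $0\le r\le q\le1$ and a
step function $\gamma:[r,q)\to(0,\infty)$.

\begin{definition}[Potentials]
A $\gamma$-potential is a function $S(s,z)$ on $[r,q]\times\R^{N+1}$,
Lipschitz in $z$, such that
\begin{equation}\label{eq:potential}
e^{cS(s,z)}=\E\,e^{cS(t,z+\Xi_t-\Xi_s)}
\qquad\text{whenever $\gamma=c$ on $[s,t)$.}
\end{equation}
\end{definition}

Every Lipschitz terminal value $S(q,\cdot)$ determines a $\gamma$-potential.
Write $z=(x,y)\in\R^N\times\R$. One example is
\begin{equation}\label{eq:onsager}
S(s,z)=y+\Theta_\gamma(s),\qquad
\Theta_\gamma(s):=\frac N2\int_s^qt\xi''(t)\gamma(t)\dd t .
\end{equation}
If $\gamma(s)=\zeta(s)$ on $[r,q)$, then $\sum_i\Phi_\zeta(s,x_i)$ is another,
by the Cole--Hopf transformation.

Consider a rooted tree whose edges are intervals of heights and whose leaves
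are at height $q$. To \emph{run $\Xi$ on the tree}, we start from a given value
at the root and give each edge an independent copy of the increments of $\Xi$
on its interval. We write $\Xi(\alpha)=(\bB(\alpha),Y(\alpha))$ for the value
reached at the leaf $\alpha$. The height at which the paths to two leaves
separate is $\alpha\wedge\alpha'$, with $\alpha\wedge\alpha=q$.

\begin{definition}[Ruelle cascade]
Let $\gamma$ take the values $\gamma_1<\dots<\gamma_L$ on the intervals
$[t_{\ell-1},t_\ell)$, where $r=t_0<\dots<t_L=q$, and let $\beta>\gamma_L$.
Take the tree with leaves $\mathbb N^L$, with generation $\ell$ at height
$t_\ell$. Label the children of each vertex of generation $\ell-1$ by the
points of an independent Poisson process on $(0,\infty)$ with intensity
$aw^{-1-a}\dd w$, where $a=\gamma_\ell/\beta$. The weight $w_\alpha$ of a leaf
is the product of the labels along its path, and $W:=\sum_\alpha w_\alpha$. If
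$r=q$, there is one leaf, of weight $1$.
\end{definition}

The weights, the field $\Xi$ and the Hamiltonian are always independent.

\begin{lemma}\label{lem:cascade}
We have $0<\E W^p<\infty$ for all $p\in(-\infty,\gamma_1/\beta)$. If $\Xi$ is
run on the cascade from the value $z$ and $S$ is a $\gamma$-potential, then
\[
\sum_\alpha w_\alpha e^{\beta S(q,\Xi(\alpha))}
\overset d=We^{\beta S(r,z)} .
\]
\end{lemma}

\begin{proof}
Let $(w_k)$ be the labels of the first generation and $a=\gamma_1/\beta$. For
i.i.d.\ positive marks $\chi_k$ with $\E\chi^a<\infty$, the Laplace functional
of a Poisson process gives
\[
\E e^{-t\sum_kw_k\chi_k}=e^{-\Gamma(1-a)t^a\E\chi^a},
\qquad\text{so}\qquad
\sum_kw_k\chi_k\overset d=(\E\chi^a)^{1/a}\sum_kw_k .
\]
The last sum is a positive $a$-stable variable, so its moments of all orders
in $(-\infty,a)$ are finite. Take for $\chi_k$ the sum over the subtree of the
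$k$-th child. By induction on $L$, it is distributed as
$W'e^{\beta S(t_1,z+\Xi_{t_1}-\Xi_r)}$, where $W'$ is the total weight of an
independent subtree and $\E W'^a<\infty$. By \eqref{eq:potential},
$(\E\chi^a)^{1/a}=(\E W'^a)^{1/a}e^{\beta S(r,z)}$. The case $S=0$ shows that
$W\overset d=(\E W'^a)^{1/a}\sum_kw_k$, and both claims follow.
\end{proof}

Now run $\Xi$ from the value $0$ on any tree rooted at height $0$. For a leaf
$\alpha$ and a point $\m$ with $q_\m=q$, set
\[
U(\m,\alpha):=H_N(\m)+Y(\alpha),\qquad
V(\m,\alpha):=\langle\m,\bB(\alpha)\rangle .
\]
For two indices $a=(\m,\alpha)$ and $b=(\m',\alpha')$, write $R=R(\m,\m')$ and
$s=\alpha\wedge\alpha'$. By convexity of $\xi$,
\begin{equation}\label{eq:Delta}
\Delta_{ab}:=\E U_aU_b-\E V_aV_b
=N\bigl[\xi(R)-\xi(s)-\xi'(s)(R-s)\bigr]\ge0,
\quad\text{with equality if $R=s$.}
\end{equation}
In particular $\Delta_{aa}=0$. Let $G$ be a smooth function of finitely many
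coordinates that grows at most exponentially, together with its derivatives.
Gaussian integration by parts gives
\begin{equation}\label{eq:interp}
\E G(U)-\E G(V)=\frac12\sum_{a\ne b}\Delta_{ab}
\int_0^1\E\,\partial_{ab}G\bigl(\sqrt t\,U+\sqrt{1-t}\,V\bigr)\dd t .
\end{equation}

\subsection{The exponential moments}

\begin{proposition}\label{prop:upper}
For every $\theta\in(0,1)$, we have
$\limsup_NN^{-1}\log\E e^{\theta\Fmax}\le\Lambda(\theta)$.
\end{proposition}

\begin{proof}
Fix a finitely supported $\zeta\in\cP$ and a number $\theta'$ with
$\theta<\theta'<\zeta(\{0\})$.

\step1{one self-overlap}
Let $T\subset[-1,1]^N$ be a finite set on which $q_\m=q$. We claim that
\begin{equation}\label{eq:shell}
\E e^{\theta'\max_TF_\zeta}\le e^{N\theta'P_\zeta}.
\end{equation}
Take $\beta>1$ and the cascade of $\gamma(s)=\zeta(s)$ on $[0,q)$. Put
$c(\m):=\sum_i\Phi_\zeta^*(q,m_i)$ and
\[
G(x):=\Bigl(\sum_{\m\in T}\sum_\alpha
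w_\alpha e^{\beta(x(\m,\alpha)+c(\m))}\Bigr)^{\theta'/\beta}.
\]
Since $\theta'<\beta$, we have $\partial_{ab}G\le0$ for $a\ne b$. Apply
\eqref{eq:interp} conditionally on the weights, keeping finitely many leaves.
Monotone convergence gives $\E G(U)\le\E G(V)$.

The sum in $G(U)$ factorizes. In $G(V)$ we use
$\langle\m,x\rangle+c(\m)\le\sum_i\Phi_\zeta(q,x_i)$.
Lemma~\ref{lem:cascade} then gives
\[
\E G(U)\ge\E e^{\theta'\max_T(H_N+c)}\,
e^{\theta'\Theta_\gamma(0)}\,\E W^{\theta'/\beta},
\qquad
\E G(V)\le|T|^{\theta'/\beta}e^{N\theta'\Phi_\zeta(0,0)}\,\E W^{\theta'/\beta}.
\]
On $T$ we have $F_\zeta-NP_\zeta=H_N+c+\Theta_\gamma(0)-N\Phi_\zeta(0,0)$.
Cancel $\E W^{\theta'/\beta}$ and let $\beta\to\infty$ to obtain
\eqref{eq:shell}.

\step2{the whole cube}
On the grid $\mathcal G:=(N^{-1}\mathbb Z\cap[-1,1])^N$, the self-overlap takes
at most $N^3+1$ values. Hence
$\E e^{\theta'\max_{\mathcal G}F_\zeta}\le(N^3+1)e^{N\theta'P_\zeta}$. Since
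$\Phi_\zeta^*$ is uniformly continuous (Lemma~\ref{lem:calculus}),
\[
\Fmax\le\max_{\mathcal G}F_\zeta+\omega_N+o(N),\qquad
\omega_N:=\sup_{\|\m-\m'\|\le N^{-1/2}}|H_N(\m)-H_N(\m')|,
\]
with a deterministic $o(N)$. On the cube,
$\E(H_N(\m)-H_N(\m'))^2\le C\|\m-\m'\|^2$, so Dudley's bound gives
\[
\E\omega_N\le C\int_0^{N^{-1/2}}\sqrt{N\log(3\sqrt N/t)}\dd t
=O(\sqrt{\log N}).
\]
By Gaussian concentration, $\E e^{p\omega_N}=e^{o(N)}$ for each fixed $p>0$.
H\"older's inequality now yields
$\E e^{\theta\Fmax}\le e^{N\theta P_\zeta+o(N)}$. The measures $\zeta$
considered here are dense in $\{\zeta:\zeta(\{0\})\ge\theta\}$, which finishes
the proof.
\end{proof}

%=====================================================================
\section{Large deviations lower bound}\label{sec:lower}
%=====================================================================

\subsection{Preliminaries on the constrained minimizer}\label{sub:prelim}

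Fix $\theta\in(0,1)$ and a minimizer $\zeta=\theta\delta_0+(1-\theta)\nu$ in
\eqref{eq:Lambda}. Let $M$ be its Auffinger--Chen martingale, defined in (P2),
and set
\begin{equation}\label{eq:AD}
A_\zeta:=\E\bigl[\Phi_\zeta^*(1,M_1)+M_1B_1\bigr],\qquad
D_\zeta(s):=\frac{\xi''(s)}2\bigl(\E M_s^2-s\bigr).
\end{equation}
Let $q$ be any minimizer on $[0,1]$ of the obstacle
$h(t):=\int_t^1D_\zeta(s)\dd s$.

\begin{lemma}\label{lem:contact}
We have $\E M_q^2=q$ and $P_\zeta=A_\zeta+h(q)+\theta\bigl(h(0)-h(q)\bigr)$.
\end{lemma}

\begin{proof}
Since $|M_1|<1$, we have $h'(1)>0$, so $q<1$. If $q>0$, then $h'(q)=0$ gives
$\E M_q^2=q$. If $q=0$, the identity holds because $M_0=0$.

By Fubini's theorem, $\int_0^1\eta(s)D_\zeta(s)\dd s=\int h\dd\eta$ for every
$\eta\in\cP$. Moving $\nu$ towards $\delta_q$ cannot decrease $P_\zeta$, so
Lemma~\ref{lem:calculus}(iii) gives $h(q)\ge\int h\dd\nu$. Equality holds,
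because $q$ minimizes $h$. By the same lemma,
$P_\zeta=A_\zeta+\int h\dd\zeta=A_\zeta+\theta h(0)+(1-\theta)h(q)$.
\end{proof}

\subsection{Main statement and strategy}

\begin{proposition}\label{prop:lower}
For every $\theta\in(0,1)$, we have
$\liminf_NN^{-1}\log\E e^{\theta\Fmax}\ge\Lambda(\theta)$.
\end{proposition}

We restrict the maximum to the permutations of one vector whose empirical law
is close to the law of $M_q$. On this set $F_\TAP-H_N$ is constant. The proof
has two parts.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item On such an orbit, Guerra's bound can be reversed, for some order
parameter.
\item Whatever this order parameter is, and whatever the order parameter in the
TAP correction is, testing against $M$ shows that the total is at least
$P_\zeta$ per spin, up to a small error.
\end{enumerate}

\subsection{The reverse Guerra bound}

In this subsection, $T\subset[-1,1]^N$ is the orbit of a point $\m^0$ under a
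group of signed permutations of the coordinates, and $q$ denotes $q_{\m^0}$.
Let
\[
0\le r_1<\dots<r_n=q
\]
be the nonnegative values of $R(\m^0,\cdot)$ on $T$. Fix $0<\theta<\beta$ and
put $Z:=\sum_{\m\in T}e^{\beta H_N(\m)}$. For a step function
$\gamma:[0,q)\to[\theta,\beta]$, let $\Psi_\gamma(s,x)$ be the
$\gamma$-potential with terminal value
\[
\Psi_\gamma(q,x)=\frac1\beta\log\sum_{\m\in T}e^{\beta\langle\m,x\rangle},
\qquad x\in\R^N .
\]
Taking the infimum over all such $\gamma$, set
\[
\mathsf P_T:=\inf_\gamma\bigl[\Psi_\gamma(0,0)-\Theta_\gamma(0)\bigr].
\]

\begin{proposition}[Reverse Guerra bound]\label{prop:reverse}
For every $N$,
\[
\log\E Z^{\theta/\beta}\ge
\theta\,\mathsf P_T-\beta\sqrt{2N\xi(1)\log n}-\log\bigl(n(N+1)\bigr).
\]
\end{proposition}

\begin{proof}
Define
\[
T_j:=\{\m\in T:R(\m^0,\m)=r_j\},\qquad
L_j:=\frac1\beta\log\sum_{\m\in T_j}e^{\beta H_N(\m)} ,
\]
and note that $T_n=\{\m^0\}$. On the simplex
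$\{\lambda\in[0,\infty)^n:\sum_j\lambda_j=\beta-\theta\}$, set
\[
J(\lambda):=\E\exp\Bigl\{\beta H_N(\m^0)-\sum_{j=1}^n\lambda_jL_j\Bigr\}.
\]

\step1{fixing a reference point}
For $\m\in T$, let $Z_+(\m)$ be the part of $Z$ coming from the points $\m'$
with $R(\m,\m')\ge0$. We claim that
\begin{equation}\label{eq:carowei}
\sum_{\m\in T}\frac{e^{\beta H_N(\m)}}{Z_+(\m)}\le N+1 .
\end{equation}
This is a weighted form of the Caro--Wei argument~\cite{AS}. Given $H_N$,
attach to each $\m$ an independent exponential clock of rate
$e^{\beta H_N(\m)}$. Keep $\m$ if its clock is the first to ring among the
points at nonnegative overlap with it. The left side of \eqref{eq:carowei} is
the expected number of points kept. These points have pairwise negative inner
products in $\R^N$, so there are at most $N+1$ of them.

Multiply \eqref{eq:carowei} by $Z^{\theta/\beta}$, use $Z\ge Z_+(\m)$, and take
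expectations. The group preserves the law of $H_N$, so all $\m\in T$ contribute
equally. Since $Z_+(\m^0)\le ne^{\beta\max_jL_j}$, we obtain
\begin{equation}\label{eq:step1}
(N+1)\,\E Z^{\theta/\beta}
\ge|T|\,\E\bigl[e^{\beta H_N(\m^0)}Z_+(\m^0)^{\theta/\beta-1}\bigr]
\ge\frac{|T|}n\,\E e^{\beta H_N(\m^0)-(\beta-\theta)\max_jL_j}.
\end{equation}

\step2{exchanging minimum and expectation}
Let $\lambda$ minimize $J$, and let $\Q$ be the probability measure with
density $J(\lambda)^{-1}\exp\{\beta H_N(\m^0)-\sum_j\lambda_jL_j\}$. Since
$\partial_j\log J(\lambda)=-\E_\Q L_j$, minimality on the simplex implies
\begin{equation}\label{eq:kkt}
\sum_j\lambda_j\E_\Q L_j=(\beta-\theta)\max_j\E_\Q L_j .
\end{equation}
Write $(H_N(\m))_{\m\in T}$ as a linear image of a finite-dimensional standard
Gaussian vector $g$. Each $L_j$ is a smooth convex function of $g$ with
Lipschitz constant at most $\sqrt{N\xi(1)}$. Because $\lambda_j\ge0$, the law
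of $g$ under $\Q$ has a density $e^{-\mathcal V}$ with
$\nabla^2\mathcal V\succeq I$. Under such a law, every $\ell$-Lipschitz
function $L$ satisfies $\E_\Q e^{t(L-\E_\Q L)}\le e^{t^2\ell^2/2}$ for all
$t\in\R$, by the Bakry--\'Emery criterion and Herbst's argument
\cite[Section~5.1]{Led}. Therefore
\[
\E_\Q\max_jL_j\le\max_j\E_\Q L_j+\sqrt{2N\xi(1)\log n}.
\]
Together with Jensen's inequality and \eqref{eq:kkt}, this gives
\begin{equation}\label{eq:step2}
\begin{aligned}
\E e^{\beta H_N(\m^0)-(\beta-\theta)\max_jL_j}
&=J(\lambda)\,\E_\Q e^{\sum_j\lambda_jL_j-(\beta-\theta)\max_jL_j}\\
&\ge J(\lambda)\,e^{-\beta\sqrt{2N\xi(1)\log n}}.
\end{aligned}
\end{equation}
In view of \eqref{eq:step1} and \eqref{eq:step2}, it remains to prove that
\begin{equation}\label{eq:goal}
|T|\,J(\lambda)\ge e^{\theta\,\mathsf P_T}
\qquad\text{for every $\lambda$ in the simplex.}
\end{equation}
By continuity, we may assume that all $\lambda_j$ are positive.

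\step3{Gaussian comparison}
Set
\[
\gamma(s):=\theta+\sum_{j:\,r_j\le s}\lambda_j\in[\theta,\beta),
\qquad 0\le s<q .
\]
Build a tree as follows. Start with a path, the spine, from height $0$ to a
leaf $*$ at height $q$. For each $j<n$, attach to the spine at height $r_j$
the root of an independent cascade for the restriction of $\gamma$ to
$[r_j,q)$. Let $\cA_j$ be its set of leaves and $W_j$ its total weight. Set
$\cA_n=\{*\}$ and $w_*=W_n=1$. Run $\Xi$ on this tree, and consider $U$ and $V$
on the index set $\bigcup_jT_j\times\cA_j$. With $o:=(\m^0,*)$, define
\[
G(x):=e^{\beta x(o)}\prod_{j=1}^n
\Bigl(\sum_{\m\in T_j}\sum_{\alpha\in\cA_j}
w_\alpha e^{\beta x(\m,\alpha)}\Bigr)^{-\lambda_j/\beta}.
\]
There are two kinds of terms in \eqref{eq:interp}.
\begin{itemize}
\item If $b=(\m,\alpha)\in T_j\times\cA_j$, then
$R(\m^0,\m)=r_j=*\wedge\alpha$. Thus $\Delta_{ob}=0$ by \eqref{eq:Delta}.
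\item If $a\ne b$ are both different from $o$, then $\partial_a\log G\le0$,
$\partial_b\log G\le0$ and $\partial_{ab}\log G\ge0$. Thus
$\partial_{ab}G=G\,(\partial_a\log G\;\partial_b\log G+\partial_{ab}\log G)\ge0$.
\end{itemize}
Apply \eqref{eq:interp} conditionally on the weights, keeping a finite
nonempty set of leaves in each $\cA_j$. The function $G$ decreases as leaves
are added, so dominated convergence applies. Averaging over the weights gives
\begin{equation}\label{eq:reversed}
\E G(U)\ge\E G(V).
\end{equation}

\step4{evaluating both sides}
Let $\kappa:=\prod_j\E W_j^{-\lambda_j/\beta}$, which is positive and finite by
Lemma~\ref{lem:cascade}. We claim that every $\gamma$-potential $S$ satisfies
\begin{equation}\label{eq:spine}
\E\Bigl[e^{\beta S(q,\Xi(*))}\prod_{j=1}^n
\Bigl(\sum_{\alpha\in\cA_j}w_\alpha e^{\beta S(q,\Xi(\alpha))}\Bigr)^{-\lambda_j/\beta}\Bigr]
=\kappa\,e^{\theta S(0,0)}.
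\end{equation}
Set $r_0=0$, and let $S_j$ be the value of $S(s,\Xi_s)$ on the spine at height
$s=r_j$. Given the field on the spine, the cascades are independent. By
Lemma~\ref{lem:cascade}, the left side of \eqref{eq:spine} is therefore
$\kappa\,\E\exp\{\beta S_n-\sum_j\lambda_jS_j\}$. Summation by parts gives
\[
\beta S_n-\sum_{j=1}^n\lambda_jS_j
=\theta S_0+\sum_{j=1}^n(\theta+\lambda_1+\dots+\lambda_{j-1})(S_j-S_{j-1}).
\]
The coefficient of $S_j-S_{j-1}$ is the value of $\gamma$ on $[r_{j-1},r_j)$.
By \eqref{eq:potential}, the exponential of the $j$-th term has conditional
mean $1$ given the spine up to height $r_{j-1}$. This proves \eqref{eq:spine}.

Each sum in $G(U)$ factorizes into a sum over $\m$ and a sum over $\alpha$.
Applying \eqref{eq:spine} to the potential \eqref{eq:onsager}, we find
\[
\E G(U)=J(\lambda)\,\kappa\,e^{\theta\Theta_\gamma(0)}.
\]
In $G(V)$, enlarge every $T_j$ to $T$. The exponents are negative, so
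\[
\E G(V)\ge\E\Bigl[e^{\beta\langle\m^0,\bB(*)\rangle}\prod_{j=1}^n
\Bigl(\sum_{\alpha\in\cA_j}w_\alpha
e^{\beta\Psi_\gamma(q,\bB(\alpha))}\Bigr)^{-\lambda_j/\beta}\Bigr].
\]
The group preserves $\Psi_\gamma(q,\cdot)$ and the law of the field $\bB$.
Hence the right side is unchanged when $\m^0$ is replaced by any $\m\in T$.
Averaging over $\m$ turns the first factor into
$|T|^{-1}e^{\beta\Psi_\gamma(q,\bB(*))}$, and \eqref{eq:spine} gives
\[
\E G(V)\ge|T|^{-1}\kappa\,e^{\theta\Psi_\gamma(0,0)}.
\]
Inserting both evaluations in \eqref{eq:reversed} proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
For $T=\{-1,1\}^N$ and $\beta=1$, Proposition~\ref{prop:reverse} gives
$\log\E(2^{-N}Z)^\theta\ge N\Lambda(\theta)-O(\sqrt{N\log N})$. This is the
lower bound in the fractional-moment formula of~\cite{Tal,CGKLM}, for convex
$\xi$. We do not use this case.
\end{remark}

\subsection{From one orbit to the TAP maximum}

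\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\zeta$, $M$, $h$ and $q$ be as in Subsection~\ref{sub:prelim}. Fix an
integer $K\ge1$ and set $\beta=\sqrt K$. In this proof, $o(1)$ denotes a
deterministic error that vanishes when $N\to\infty$ and then $K\to\infty$.

Round $M_q$ to the nearest point of $K^{-1}\mathbb Z$. Choose
$\m^0\in(K^{-1}\mathbb Z\cap[-1,1])^N$ whose empirical law converges, as
$N\to\infty$, to the law of this rounded variable. Let $T$ be the set of
permutations of $\m^0$, and let $q':=q_{\m^0}$. Since $\E M_q^2=q$, for large
$N$ we have
\begin{equation}\label{eq:sizes}
|q'-q|\le2/K,\qquad |T|\le(2K+1)^N,\qquad n\le NK^2+1 .
\end{equation}

\step1{the TAP correction}
By Lemma~\ref{lem:calculus}(i), uniformly in $\m\in T$ and $\eta\in\cP$,
\[
\frac1N(F_\eta-H_N)(\m)
=\E\Phi_\eta^*(q,M_q)-\frac12\int_q^1s\xi''(s)\eta(s)\dd s+o(1).
\]
Apply Lemma~\ref{lem:control} to $\Phi_\eta$ and the martingale $M$ on
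$[q,1]$. Since $\E M_1B_q=\E M_qB_q$, the right side is at least
\[
A_\zeta-\E M_qB_q+\int_q^1\eta(s)D_\zeta(s)\dd s+o(1).
\]
The last integral equals $\int h(t\vee q)\,\eta(\mathrm dt)\ge h(q)$. Thus, on
$T$,
\begin{equation}\label{eq:correction}
\frac1N(F_\TAP-H_N)\ge A_\zeta-\E M_qB_q+h(q)+o(1).
\end{equation}

\step2{the energy}
Let $\bM$ consist of $N$ independent copies of $M$, driven by the coordinates
of $\bB$. Let $\pi$ be a point of $T$ nearest to $\bM_q$. By the law of large
numbers, the rounding of $\bM_q$ can be turned into a point of $T$ by changing
a fraction of its coordinates that tends to zero in mean. Hence
$\E\|\pi-\bM_q\|^2\le N/K^2$ for large $N$. The martingale
$u_s:=\E[\pi\mid\cF_s]$ then satisfies $\E\|u_s-\bM_{s\wedge q}\|^2\le N/K^2$
for all $s$. By Cauchy--Schwarz and \eqref{eq:sizes},
\[
\frac1N\E\|u_s\|^2\ge\E M_{s\wedge q}^2-\frac2K,\qquad
\frac1N\E\langle u_{q'},\bB_{q'}\rangle
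=\frac1N\E\langle\pi,\bB_{q'}\rangle\ge\E M_qB_q-\frac C{\sqrt K}.
\]

Let $\gamma:[0,q')\to[\theta,\beta]$ be a step function, extended by the value
$\beta$ on $[q',1]$. Since $u_{q'}$ lies in the convex hull of $T$, we have
$\Psi_\gamma(q',x)\ge\langle u_{q'},x\rangle$ for all $x$, that is,
$\Psi_\gamma^*(q',u_{q'})\ge0$. Also $\Psi_\gamma(0,0)\ge\Psi_\gamma^*(0,u_0)$.
Lemma~\ref{lem:control} on $[0,q']$ therefore gives
\begin{align*}
\frac1N\bigl[\Psi_\gamma(0,0)-\Theta_\gamma(0)\bigr]
&\ge\frac1N\E\langle u_{q'},\bB_{q'}\rangle
+\frac12\int_0^{q'}\gamma(s)\xi''(s)\Bigl(\frac1N\E\|u_s\|^2-s\Bigr)\dd s\\
&\ge\E M_qB_q+\int_0^q\gamma(s)D_\zeta(s)\dd s-\frac C{\sqrt K},
\end{align*}
where we used $\gamma\le\sqrt K$ and $|q'-q|\le2/K$. On $[0,q)$, the function
$\gamma-\theta$ is a nonnegative combination of indicators of intervals
$[r,q)$, and $\int_r^qD_\zeta=h(r)-h(q)\ge0$. Consequently,
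\[
\frac1N\mathsf P_T\ge\E M_qB_q+\theta\bigl(h(0)-h(q)\bigr)-\frac C{\sqrt K}.
\]
Now apply Proposition~\ref{prop:reverse}, together with
$Z^{\theta/\beta}\le|T|^{\theta/\beta}e^{\theta\max_TH_N}$ and
\eqref{eq:sizes}. Since $\beta^{-1}\log(2K+1)\to0$, we obtain
\begin{equation}\label{eq:energy}
\frac1{N\theta}\log\E e^{\theta\max_TH_N}
\ge\E M_qB_q+\theta\bigl(h(0)-h(q)\bigr)+o(1).
\end{equation}

By Lemma~\ref{lem:contact}, the right sides of \eqref{eq:correction} and
\eqref{eq:energy} add up to $P_\zeta+o(1)$. Since
$\Fmax\ge\max_TF_\TAP$ and $\theta P_\zeta=\Lambda(\theta)$, the proposition
follows.
\end{proof}

\subsection{From the maximum to a critical point}

\begin{lemma}\label{lem:critical}
Almost surely, there are $\zeta\in\cP$ and $\m\in(-1,1)^N$ such that
$\nabla F_\zeta(\m)=0$ and both $F_\zeta(\m)$ and $F_\TAP(\m)$ lie within $1$
of $\Fmax$.
\end{lemma}

\begin{proof}
Let $\m$ be a maximizer on the cube of the continuous function
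\[
\widetilde F(x):=\min_{\zeta\in\cP}
\Bigl[F_\zeta(x)+\int_0^1\zeta(s)^2\dd s\Bigr].
\]

\step1{the maximizer is interior}
Suppose that $m_1=1$. The other coordinates and the other sign are treated in
the same way. For small $t>0$, define $b=b(\zeta,t)$ by
$\partial_x\Phi_\zeta(q_\m,b)=1-t$. Then
\[
\Phi_\zeta^*(q_\m,1)\le\Phi_\zeta(q_\m,b)-b=\Phi^*_\zeta(q_\m,1-t)-tb .
\]
The field $H_N$ is smooth and $\Phi_\zeta^*$ is $\xi''(1)$-Lipschitz in its
first variable. Hence
\[
F_\zeta(\m-te_1)-F_\zeta(\m)\ge t\,\bigl(b(\zeta,t)-C'\bigr),
\]
where $C'$ may depend on $H_N$ but not on $\zeta$ or $t$. By (P1) and
compactness, $\max_\zeta\partial_x\Phi_\zeta(q_\m,C'+1)<1$. So for $t$ small
enough, $b(\zeta,t)\ge C'+1$ for all $\zeta$. This gives
$\widetilde F(\m-te_1)\ge\widetilde F(\m)+t$, a contradiction.

\step2{the maximizer is critical}
For $x\in(-1,1)^N$, the map $\zeta\mapsto F_\zeta(x)$ is convex by
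Lemma~\ref{lem:calculus}(ii), and the penalty is strictly convex. The minimizer
$\zeta_x$ defining $\widetilde F(x)$ is thus unique, and by compactness it is
continuous in $x$. For $v\in\R^N$ and $x=\m+tv$ with $t\downarrow0$,
Lemma~\ref{lem:calculus}(iv) gives
\[
0\ge\widetilde F(x)-\widetilde F(\m)\ge F_{\zeta_x}(x)-F_{\zeta_x}(\m)
=t\langle\nabla F_{\zeta_\m}(\m),v\rangle+o(t).
\]
Hence $\nabla F_{\zeta_\m}(\m)=0$. Finally,
$F_\TAP\le\widetilde F\le F_\TAP+1$ everywhere, so
\[
\Fmax-1\le\widetilde F(\m)-1\le F_\TAP(\m)\le F_{\zeta_\m}(\m)
\le\widetilde F(\m)\le\Fmax+1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

\begin{proof}
Propositions~\ref{prop:upper} and~\ref{prop:lower} give \eqref{eq:moment}. In
particular $\Lambda$ is convex, as a limit of convex functions. Given
$\theta\in(0,1)$, let $\nu$ be optimal in \eqref{eq:Lambda}. The function
$t\mapsto tP_{t\delta_0+(1-t)\nu}$ lies above $\Lambda$, touches it at
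$\theta$, and is differentiable by Lemma~\ref{lem:calculus}(iii). It follows
that the convex function $\Lambda$ is differentiable at $\theta$.

Fix $f\in(\feq,f_1)$. Since $\Lambda'_+(0)<f<\Lambda'_-(1)$, the minimum
defining $\Sigma(f)$ is attained at some $\theta\in(0,1)$, and
$\Lambda'(\theta)=f$. This proves the last equality in \eqref{eq:exist}. By
Lemma~\ref{lem:critical}, for $N\ge2/\ve$ and up to a null set,
\[
\mathcal I_N:=\bigl\{|N^{-1}\Fmax-f|\le\ve/2\bigr\}
\subset\cE_{N,\ve}(f)\subset\bigl\{\Fmax\ge N(f-\ve)\bigr\}.
\]
Markov's inequality and \eqref{eq:moment} bound the probability of the last
event by $e^{N(\Sigma(f)+\theta\ve)+o(N)}$.

For the first event, let $\Pb_\theta$ have density proportional to
$e^{\theta\Fmax}$. By \eqref{eq:moment}, for small $t$ of either sign,
\[
\lim_{N\to\infty}\frac1N\log\E_\theta e^{t\Fmax}
=\Lambda(\theta+t)-\Lambda(\theta)=tf+o(t).
\]
Chernoff's bound then shows that $\Pb_\theta(\mathcal I_N)\to1$. Hence
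\[
\Pb(\mathcal I_N)\ge e^{-N\theta(f+\ve)}\,\E e^{\theta\Fmax}\,
\Pb_\theta(\mathcal I_N)=e^{N(\Sigma(f)-\theta\ve)+o(N)}.
\]
Letting $\ve\downarrow0$ proves \eqref{eq:exist}.
\end{proof}

%=====================================================================
\appendix
\section{The Parisi PDE and its martingales}\label{app}
%=====================================================================

\subsection{Quoted facts}

We use two standard properties. See \cite[Proposition~2 and Lemma~2]{AC2}, and
also \cite{AC1,JT}. They need no growth condition on the coefficients of $\xi$,
since the time change $s\mapsto\xi'(s)/\xi'(1)$ turns \eqref{eq:pde} into the
equation of an SK model.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item The function $\Phi_\zeta(s,\cdot)$ is even, $|\partial_x\Phi_\zeta|<1$,
and $0<\partial_{xx}\Phi_\zeta\le1$. The functions $\Phi_\zeta$,
$\partial_x\Phi_\zeta$ and $\partial_{xx}\Phi_\zeta$ are continuous on
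$[0,1]\times\R$, and they converge uniformly when $\zeta$ converges weakly.
Equation \eqref{eq:pde} holds after integration in $s$.
\item Let $X$ solve
$\mathrm dX_s=\zeta(s)\xi''(s)\partial_x\Phi_\zeta(s,X_s)\dd s+\mathrm dB_s$
from a deterministic time and position. Then
$M_s:=\partial_x\Phi_\zeta(s,X_s)$ is a martingale.
\end{enumerate}
The Auffinger--Chen martingale of $\zeta$ is the one obtained from $X_0=0$. It
satisfies $M_0=0$.

\subsection{Testing against a martingale}

Let $\Psi$ be either $\Phi_\zeta$, with $\gamma(s)=\zeta(s)$, or the potential
$\Psi_\gamma$ of Section~\ref{sec:lower}, with $B$ replaced by $\bB$. In both
cases $\nabla\Psi$ is bounded and
$\partial_s\Psi+\frac12\xi''(\Delta\Psi+\gamma\|\nabla\Psi\|^2)=0$. Write
$\Psi^*(s,y):=\inf_x\{\Psi(s,x)-\langle x,y\rangle\}$.

\begin{lemma}\label{lem:control}
Let $u$ be a martingale on $[a,b]$, with values in $[-1,1]$ in the first case
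and in the convex hull of $T$ in the second. Then
\[
\E\Psi^*(a,u_a)\ge\E\Bigl[\Psi^*(b,u_b)+\langle u_b,B_b-B_a\rangle
+\frac12\int_a^b\gamma(s)\xi''(s)\|u_s\|^2\dd s\Bigr].
\]
For $\Psi=\Phi_\zeta$, equality holds when $u$ is a martingale from
\textup{(P2)} started at time $a$.
\end{lemma}

\begin{proof}
Fix $x$ and set $X_s:=x+B_s-B_a+\int_a^s\gamma\xi''u$. By It\^o's formula, the
drift of $\Psi(s,X_s)$ is
$\frac12\gamma\xi''(\|u_s\|^2-\|u_s-\nabla\Psi(s,X_s)\|^2)$. Hence
\[
\Psi(a,x)\ge
\E\Bigl[\Psi(b,X_b)-\frac12\int_a^b\gamma\xi''\|u\|^2\Bigm|\cF_a\Bigr].
\]
Next, $\Psi(b,X_b)\ge\Psi^*(b,u_b)+\langle u_b,X_b\rangle$, and the martingale
property gives
\[
\E[\langle u_b,X_b\rangle\mid\cF_a]=\langle u_a,x\rangle
+\E\Bigl[\langle u_b,B_b-B_a\rangle+\int_a^b\gamma\xi''\|u\|^2\Bigm|\cF_a\Bigr].
\]
Combine these relations, subtract $\langle u_a,x\rangle$, and take the infimum
over $x$ with rational coordinates. Taking expectations proves the inequality.
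If $u$ comes from (P2) with $X_a=x$, then $u_s=\nabla\Psi(s,X_s)$ for all $s$.
Both inequalities above are then equalities, and $x$ attains the infimum
defining $\Psi^*(a,u_a)$.
\end{proof}

\subsection{Dependence on the order parameter}

For any $\zeta\in\cP$, define $A_\zeta$ and $D_\zeta$ by \eqref{eq:AD}.

\begin{lemma}\label{lem:calculus}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $(\zeta,s,y)\mapsto\Phi_\zeta^*(s,y)$ is uniformly continuous on
$\cP\times[0,1]\times[-1,1]$, and $\xi''(1)$-Lipschitz in $s$.
\item For $|y|<1$, the map $\zeta\mapsto\Phi^*_\zeta(s,y)$ is convex.
\item We have $P_\zeta=A_\zeta+\int_0^1\zeta(s)D_\zeta(s)\dd s$. Along a
segment $\zeta_t=(1-t)\zeta_0+t\zeta_1$,
\[
\frac{\mathrm d}{\mathrm dt}P_{\zeta_t}
=\int_0^1\bigl(\zeta_1(s)-\zeta_0(s)\bigr)D_{\zeta_t}(s)\dd s .
\]
\item The gradient $\nabla F_\zeta(\m)$ exists and is continuous in
$(\zeta,\m)\in\cP\times(-1,1)^N$.
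\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (P1), $\Phi_\zeta$ is $\xi''(1)$-Lipschitz in $s$, so it stays within
$\xi''(1)$ of $\log\cosh$. It follows that $\partial_x\Phi_\zeta(s,\cdot)$ is a
bijection from $\R$ onto $(-1,1)$, and that $\Phi_\zeta^*(s,\cdot)$ is finite
on $[-1,1]$. Being concave and upper semicontinuous, $\Phi_\zeta^*(s,\cdot)$ is
continuous there. Conjugation does not increase uniform distances, so (i)
follows from (P1) and compactness.

(ii) By Lemma~\ref{lem:control} on $[s,1]$, the value $\Phi_\zeta^*(s,y)$ is the
maximum of the right side of that lemma over martingales with $u_s=y$. For
fixed $u$, that side is affine in $\zeta$, since $\Phi^*_\zeta(1,\cdot)$ does
not depend on $\zeta$.

(iii) Apply Lemma~\ref{lem:control} on $[0,1]$ to $\Phi_\eta$ and the
Auffinger--Chen martingale of $\zeta$. Since
$\Phi_\eta^*(0,0)=\Phi_\eta(0,0)$, this gives
$P_\eta\ge A_\zeta+\int_0^1\eta D_\zeta$, with equality for $\eta=\zeta$.
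Exchanging the two measures, we get
\[
\int_0^1(\eta-\zeta)D_\zeta\dd s\le P_\eta-P_\zeta
\le\int_0^1(\eta-\zeta)D_\eta\dd s .
\]
By (P1) and Gronwall's inequality, $D_\eta\to D_\zeta$ uniformly as
$\eta\to\zeta$. The formula for the derivative follows.

(iv) Define $b_i$ by $\partial_x\Phi_\zeta(q_\m,b_i)=m_i$. By (P1), $b_i$ is
continuous in $(\zeta,\m)$. Suppose first that $\zeta$ has no atoms, so that
$\Phi_\zeta$ is $C^1$. The envelope theorem gives
$\partial_y\Phi_\zeta^*(q_\m,m_i)=-b_i$ and
$\partial_s\Phi_\zeta^*(q_\m,m_i)=\partial_s\Phi_\zeta(q_\m,b_i)$. After
substituting \eqref{eq:pde}, the terms containing $\zeta(q_\m)$ cancel, and
\[
\nabla F_\zeta(\m)=\nabla H_N(\m)-(b_i)_{i\le N}
-\xi''(q_\m)\Bigl(\frac1N\sum_{i=1}^N\partial_{xx}\Phi_\zeta(q_\m,b_i)\Bigr)\m .
\]
Both $F_\zeta(\m)$ and the right side are continuous on $\cP\times(-1,1)^N$.
Measures without atoms are dense in $\cP$, so the formula extends to every
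$\zeta$ by locally uniform convergence.
\end{proof}

Parts (i) and (iv) also show that $\cE_{N,\ve}(f)$ is measurable, by exhausting
$(-1,1)^N$ with compact cubes.

\begin{thebibliography}{99}

\bibitem{ASS} M.~Aizenman, R.~Sims, and S.~L.~Starr,
\emph{Extended variational principle for the Sherrington--Kirkpatrick
spin-glass model}, Phys. Rev. B \textbf{68} (2003), 214403.

\bibitem{AS} N.~Alon and J.~H.~Spencer,
\emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{AL} P.~M.~Aronow and P.~Lopatto,
\emph{Quantitative Parisi formulas and fluctuations in the
Sherrington--Kirkpatrick model}, arXiv:2609.09103.

\bibitem{AC1} A.~Auffinger and W.-K.~Chen,
\emph{On properties of Parisi measures},
Probab. Theory Related Fields \textbf{161} (2015), 817--850.

\bibitem{AC2} A.~Auffinger and W.-K.~Chen,
\emph{The Parisi formula has a unique minimizer},
Comm. Math. Phys. \textbf{335} (2015), 1429--1444.

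\bibitem{Bou} J.~Boursier,
\emph{Large deviations for the maximum of the generalized TAP free energy},
arXiv:2607.29330.

\bibitem{CGKLM} H.-B.~Chen, A.~Guionnet, J.~Ko, B.~Lacroix-A-Chez-Toine, and
J.-C.~Mourrat, \emph{One-sided large deviations for the ground-state energy of
spin glasses}, arXiv:2603.06368.

\bibitem{CPS} W.-K.~Chen, D.~Panchenko, and E.~Subag,
\emph{The generalized TAP free energy},
Comm. Pure Appl. Math. \textbf{76} (2023); arXiv:1812.05066.

\bibitem{EK} A.~El~Alaoui and F.~Krzakala,
\emph{Estimation in the spiked Wigner model: a short proof of the replica
formula}, IEEE International Symposium on Information Theory, 2018.

\bibitem{FP} S.~Franz and G.~Parisi,
\emph{Recipes for metastable states in spin glasses},
J. Physique I \textbf{5} (1995), 1401--1415.

\bibitem{Gue} F.~Guerra,
\emph{Broken replica symmetry bounds in the mean field spin glass model},
Comm. Math. Phys. \textbf{233} (2003), 1--12.

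\bibitem{HS} B.~Huang and M.~Sellke,
\emph{A constructive proof of the spherical Parisi formula}, arXiv:2311.15495.

\bibitem{JT} A.~Jagannath and I.~Tobasco,
\emph{A dynamic programming approach to the Parisi functional},
Proc. Amer. Math. Soc. \textbf{144} (2016), 3135--3150.

\bibitem{Led} M.~Ledoux,
\emph{The concentration of measure phenomenon},
Mathematical Surveys and Monographs, vol.~89, Amer. Math. Soc., 2001.

\bibitem{Mou} J.-C.~Mourrat,
\emph{Un-inverting the Parisi formula}, arXiv:2308.10715.

\bibitem{Pan} D.~Panchenko,
\emph{The Sherrington--Kirkpatrick model}, Springer, 2013.

\bibitem{Pei} Y.~R.~Pei,
\emph{TAP states at upper deviations of the free energy: existence,
localization and marginal stability in Ising spin glasses}, arXiv:2610.06490.

\bibitem{Tal} M.~Talagrand,
\emph{Large deviations, Guerra's and A.S.S. schemes, and the Parisi
hypothesis}, J. Stat. Phys. \textbf{126} (2007), 837--894.

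\end{thebibliography}

\end{document}
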